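\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\V}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[The higher Coates--Sinnott formula]{Higher Fitting Ideals of Even $K$-groups of Characteristic $p$ Global Fields}
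\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/k$ be an abelian extension of global function fields with Galois group $G$. Dodge and Popescu expressed the initial Fitting ideal of the $\Z[G]$-module $K_{2n-2}(\mc O_{K,S})$ in terms of an equivariant $L$-value. We express all of its Fitting ideals in terms of $L$-values, with no additional hypothesis. The $i$-th one is generated by the Taylor coefficients of order at most $i$ of $L$-values along deformations of certain reducible sheaves. Abelian deformations, which give higher Stickelberger ideals in the sense of Kurihara, suffice away from explicit exceptional components. We show that they do not suffice in general.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{DP}, building on work of Greither and Popescu \cite{GP}, Dodge and Popescu proved a refined function field analogue of the Coates--Sinnott conjecture \cite{CS}. Their theorem computes the first term of the sequence $\Fit^0\subseteq\Fit^1\subseteq\cdots$ of Fitting ideals of an even $K$-group. In this article we describe every term by means of special values of $L$-functions, under the same hypotheses.

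Let $K/k$ be a finite abelian extension of global fields of characteristic $p$, with Galois group $G$. Let $\F_q$ be the field of constants of $k$ and $X$ its smooth projective model. We write $d_v$ for the degree of a prime $v$ of $k$ and $\sigma_v$ for an arithmetic Frobenius at $v$. Fix an integer $n\geq2$ and a finite nonempty set $S$ of primes containing those which ramify in $K$, and put
$$\Theta_{K/k,S}(u)=\prod_{v\notin S}(1-\sigma_v^{-1}u^{d_v})^{-1}.$$

\begin{theorem}[Dodge--Popescu]\label{DP}
We have
$$\Fit^0_{\Z[G]}(K_{2n-1}(\mc O_{K,S}))\cdot\Theta_{K/k,S}(q^{n-1})=\Fit^0_{\Z[G]}(K_{2n-2}(\mc O_{K,S})).$$
\end{theorem}

The closest earlier result on the higher Fitting ideals is \cite[Corollary 1.5]{PY}. It involves the Picard $1$-motives $\mc M_{S,T}$ of \cite{GP} and the group $\Gamma=G(K\ol\F_q/K)$.

\begin{theorem}[Popescu--Yin]\label{PY}
There is a finite set $T$ of primes outside $S$ such that, for all primes $\ell\ne p$ and all $i\geq0$,
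$$\Fit^i_{\Z_\ell[G]}H^2_{\acute et}(\mc O_{K,S},\Z_\ell(n))=\sum_{\mf t\in T}\Fit^i_{\Z_\ell[G]}\big(T_\ell(\mc M_{S,\{\mf t\}})(n-1)_\Gamma\big).$$
\end{theorem}

For $i\geq1$ both sides of this equality are algebraic. The \emph{analytic} higher Coates--Sinnott problem, discussed for number fields in \cite{PY}, asks for generators made out of $L$-values. Its model is Kurihara's theorem \cite{Ku} on class groups of CM fields, where the generators are Taylor coefficients of Stickelberger elements of auxiliary abelian extensions. Chen \cite[Theorems 5.6 and 5.7]{Ch} found counterexamples to the proposed number field formulas. We will see that auxiliary abelian extensions are insufficient in characteristic $p$ as well, and we solve the problem by allowing deformations of higher rank.

Fix a prime $\ell\neq p$ and $m\geq1$, and put $R=(\Z/\ell^m)[G]$. Let $B$ be a finite commutative local $R$-algebra with maximal ideal $\m$. A \emph{$B$-sheaf} is a constructible \'etale sheaf $\V$ of $B$-modules on $X$ with free stalks $\V_v$. Its $L$-function is the Euler product
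$$L(\V,u)=\prod_v{\det}_B(1-\sigma_v^{-1}u^{d_v}\mid\V_v)^{-1}\in B[[u]].$$
We call $\V$ \emph{regular} if $H^0(X,\V/\m\V)=H^3(X,\V/\m\V)=0$. This excludes a pole at $u=1$, so that $L(\V,1)\in B$ is defined (Proposition \ref{trace}).

Let $E$ be the module $R$ on which an element $g$ of the absolute Galois group $G_k$ acts by $c_\ell(g)^{1-n}g|_K$, where $c_\ell$ is the cyclotomic character. Let $\mc E_S$ be its extension by zero from $X\setminus S$ to $X$. The Euler product of $\mc E_S$ is $\Theta_{K/k,S}(q^{n-1}u)$.

\begin{definition}\label{ideal}
Let $J\subseteq\m$ be an ideal. A $B$-sheaf $\V$ is \emph{Eisenstein modulo $J$} if $\V/J\V$ has a finite filtration in which one graded piece is $\mc E_{S'}\otimes_RB/J$, for a finite set $S'\supseteq S$, and all the others are regular $B/J$-sheaves. For $i\geq0$, let $\mc L^i_{\ell^m}$ be the ideal of $R$ generated by the elements
$$\varphi(L(\V,1)),$$
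for all $B$ and $J$ with $J^{i+1}=0$, all regular $B$-sheaves $\V$ which are Eisenstein modulo $J$, and all $R$-linear maps $\varphi:B\to R$.
\end{definition}

In terms of \'etale cohomology our result is the following. It is proved in \S\ref{mainproof}.

\begin{theorem}\label{main}
For all $\ell\neq p$, $m\geq1$ and $i\geq0$, we have
$$\Fit^i_R\,H^2_{\acute et}(\mc O_{K,S},\Z/\ell^m(n))=\mc L^i_{\ell^m}.$$
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[]
\item The prime $\ell$ may be $2$, and it may divide $|G|$ or the order of $K_{2n-1}(\mc O_{K,S})$. No character component is excluded.
\item The proof shows that it is enough to use $B=C[x_1,\dots,x_i]/(x_1^2,\dots,x_i^2)$ and $J=(x_1,\dots,x_i)$, with $C$ an unramified extension of a local factor of $R$. The generators are thus partial derivatives of $L$-values.
\item For $i=0$ the sheaves which we construct have the values $(1-\sigma_{\mf t}^{-1}q^{nd_{\mf t}})\Theta_{K/k,S}(q^{n-1})$, up to units. These are the usual generators of the left side of Theorem \ref{DP}.
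\end{enumerate}
\end{remark}

Let $\mc L^i$ be the ideal of elements of $\Z[G]$ whose image lies in $\mc L^i_{\ell^m}$ for all $\ell\neq p$ and all $m$. Our main theorem follows at once.

\begin{theorem}\label{Ktheory}
For all $n\geq2$ and $i\geq0$, we have
$$\Fit^i_{\Z[G]}(K_{2n-2}(\mc O_{K,S}))=\mc L^i.$$
\end{theorem}

\begin{proof}
The group $K_{2n-2}(\mc O_{K,S})$ is finite of order prime to $p$, and its $\ell$-part is $H^2_{\acute et}(\mc O_{K,S},\Z_\ell(n))$; see \cite[\S1]{DP} and \cite[VI.6]{We}. Since $H^3$ vanishes, its quotient by $\ell^m$ is the module in Theorem \ref{main}. Its Fitting ideals contain a power of its order, so they are determined by their images modulo the integers $\ell^m$ with $\ell\ne p$. These images are given by Theorem \ref{main}.
\end{proof}

One would like to use Stickelberger elements only. Consider abelian extensions $L/k$ with group $G\times\Delta$, where $\Delta=G(L/K)$ is an $\ell$-group with augmentation ideal $I_\Delta$, and finite sets $S'\supseteq S$ containing the primes ramified in $L$. Following Kurihara, let $\mc S^i_{\ell^m}\subseteq R$ be generated by all elements
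$$\varphi\big(\alpha\cdot\Theta_{L/k,S'}(q^{n-1})\big),$$
where $\alpha\in\Z[G\times\Delta]$ annihilates the cyclic group $K_{2n-1}(\mc O_{L,S'})$ and $\varphi:R[\Delta]/I_\Delta^{i+1}\to R$ is $R$-linear. Write $\omega$ for $c_\ell$ modulo $\ell$.

\begin{theorem}\label{abelian}
We always have $\mc S^i_{\ell^m}\subseteq\mc L^i_{\ell^m}$. Moreover, the following hold.
\begin{enumerate}
\item Let $B$ be a local factor of $R$ and let $\rho$ be the character of $G_k$ on $E\otimes_RB/\m$. Suppose that $\rho\neq\omega$, that $\rho^2\neq\omega$, and that $\rho$ is nontrivial on the decomposition group of each $v\in S$. Then $\mc S^i_{\ell^m}B=\mc L^i_{\ell^m}B$ for all $i$.
\item There are examples with $K=k$ in which $\mc S^1_\ell=0$ and $\mc L^1_\ell=R$. In one of them only the last hypothesis of (1) fails. In another, $S$ is a single rational point.
\end{enumerate}
\end{theorem}

Part (1) adapts the arguments of Kurihara \cite{Ku} and Angurel \cite{An}, who work over discrete valuation rings. The condition $\rho^2\ne\omega$ corresponds to Angurel's non-self-duality hypothesis.

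To prove Theorem \ref{main}, we realize the smoothed cohomology groups as the cohomology of a non-split reducible sheaf. We then show that the first order deformations of this sheaf move its presentation matrix in every direction. The determinantal picture is that of Kempf's work on theta divisors \cite{Ke}, and the use of several auxiliary primes whose obstructions cancel comes from \cite{KLR}.

\section{Algebraic Background}

From now on $B$ is a finite commutative local ring killed by $\ell^m$, with maximal ideal $\m$ and residue field $\F$. A bar over a module, matrix or sheaf denotes reduction modulo $\m$. We write ${}^*$ for linear duals and ${}^\vee$ for Pontryagin duals.

\subsection{Fitting Ideals}
Let $\Min_t(A)$ be the ideal generated by the $t\times t$ minors of a matrix $A$, with $\Min_t(A)=B$ for $t\leq0$. If $M$ has $d$ generators and the rows of $A$ give its relations, then $\Fit^i(M)=\Min_{d-i}(A)$. These ideals commute with base change and increase under surjections. By adjoining the relations which kill $J$ one finds, for any ideal $J$,
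\begin{equation}\label{modJ}
\Fit^0_B(M/JM)=\sum_{j\geq0}J^j\Fit_B^j(M).
\end{equation}

\begin{lemma}\label{block}
Let $\tilde A$ be a block triangular matrix with $D$ columns. Suppose that one diagonal block $A$ has $d$ columns and that the other diagonal blocks are square. Then $\Min_{D-j}(\tilde A)\subseteq\Min_{d-j}(A)$ for all $j$.
\end{lemma}

\begin{proof}
By induction we may assume that there are two diagonal blocks. Then either the rows or the columns which meet $A$ vanish outside $A$. A minor of size $D-j$ uses at least $d-j$ of them. Expand along these.
\end{proof}

\begin{lemma}\label{nakayama}
Let $A\in M_d(B)$ and let $\mc A\subseteq M_d(B)$ be a set whose reduction spans $M_d(\F)$. For $1\leq t\leq d$, the coefficients of $x$ in the $t\times t$ minors of the matrices $A+xA_1$, $A_1\in\mc A$, generate $\Min_{t-1}(A)$.
\end{lemma}

\begin{proof}
These coefficients are linear in $A_1$, and $\mc A$ spans $M_d(B)$ by Nakayama's lemma. So we may replace $\mc A$ by the set of matrix units, for which the claim is clear.
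\end{proof}

\subsection{Perfect Complexes}
A perfect complex $C$ over $B$ has a \emph{minimal} representative: a bounded complex of finite free modules whose differentials vanish modulo $\m$. Any bounded finite free representative is the sum of this one and a split acyclic complex. In particular, such a representative of $C\otimes^L_BB/J$ lifts to one of $C$.

Suppose that $C$ is represented by $C^1\xrightarrow{A}C^2\to\cdots$, starting in degree one. We put $M(C)=H^{-1}(R\Hom_B(C,B))$. This module has relation matrix $A$, and its formation commutes with base change.

\section{Sheaves, \'etale cohomology groups and $L$-functions}

Let $\kappa$ be an algebraic closure of $\F_q$ and put $U=X\setminus S$. We write $I_v\subseteq D_v$ for inertia and decomposition groups, and $j_!$ for extension by zero to $X$. The generic stalk of a sheaf $\V$ is denoted by the corresponding roman letter $V$. For a $G_k$-module $V$, let $H_V$ be the subgroup of $G_k$ acting trivially on both $V$ and $\mu_{\ell^m}$.

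\subsection{Cohomology and duality}
We use the finiteness and duality theorems for curves \cite{De}, \cite[Chapter II]{Mi}. For a $B$-sheaf $\V$ the complex $\RG(X,\V)$ is perfect and commutes with base change. If $H^0(X,\ol\V)=0$ we put $M(\V)=M(\RG(X,\V))$. Duality and Shapiro's lemma give, on each local factor of $R$,
$$M:=H^2_{\acute et}(\mc O_{K,S},\Z/\ell^m(n))=H^2(U,E^*(1))=M(\mc E_S).$$

Let $Z\ne\emptyset$ and $Q$ be disjoint finite sets of primes, and let $P$ be a finite locally constant sheaf of $\Z/\ell^m$-modules on $X\setminus Z$. Purity gives an exact sequence
\begin{equation}\label{PT}
H^1(X\setminus Q,j_!P)\xrightarrow{\ \mathrm{res}\ }\bigoplus_{z\in Q}P(-1)^{\sigma_z}\xrightarrow{\ \sum\cl_z\ }H^2_c(X\setminus Z,P).
\end{equation}
The residue at $z$ is restriction to $I_z$. The last group is dual to $H^1(X\setminus Z,P^\vee(1))$, and, up to a universal sign, $\cl_z(y)$ is the functional $e\mapsto\langle e(\sigma_z),y\rangle$.

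If $\V$ is locally constant outside $Z$, then $H^2_c(X\setminus Z,\ol V)\to H^2(X,\ol\V)$ is onto. We may therefore regard
$$\Sel^*(\V):=H^2(X,\ol\V)^*$$
as a subspace of $H^1(k,\ol V^*(1))$, functorially in $\V$.

The next proposition is a form of Theorem \ref{PY}; compare also \cite[Theorem 5.1]{Ch}. We prove it with the freedom in the choice of primes which we need. Work over a local factor $B$ of $R$, and for $\mf t\notin S$ put $M_{\mf t}=M(\RG(X\setminus\mf t,\mc E_S))$.

\begin{proposition}\label{sum}
There is a finite Galois extension $k_0/k$, unramified outside $S$, with the following property. If the Frobenius classes of a set $T$ of primes outside $S$ cover $G(k_0/k)$, then $\Fit^i(M)=\sum_{\mf t\in T}\Fit^i(M_{\mf t})$ for all $i$.
\end{proposition}

\begin{proof}
The cohomology of $E^*(1)$ on the affine curve $U$ is computed by the continuous cochains of $\pi=\pi_1(U)$. Modulo $\m$ it lies in degrees $0,1,2$ and has Euler characteristic zero. So the subcomplex of cochains of degree $\geq1$ has a minimal representative $A:B^{d+1}\to B^d$ in degrees $1,2$. Its cokernel is $M$, and $\F^{d+1}=Z^1(\pi,\ol E^*(1))$. Choose $k_0$ so that all these cocycles factor through $G(k_0/k)$.

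By duality, $M_{\mf t}$ is $H^2$ of the fibre of the restriction map
$$\RG(\pi,E^*(1))\longrightarrow[E^*(1)\xrightarrow{\sigma_{\mf t}-1}E^*(1)].$$
This map is the identity in degree zero and evaluation at $\sigma_{\mf t}$ in degree one. Hence $M_{\mf t}$ is the cokernel of the square matrix obtained by adding to $A$ a row which lifts the functional $e\mapsto e(\sigma_{\mf t})$ on $\F^{d+1}$. As $\mf t$ and the choice of $\sigma_{\mf t}$ vary, these rows span $(B^{d+1})^*$, by Nakayama's lemma. The minors of size $d+1-i$ of the enlarged matrices therefore generate $\Min_{d-i}(A)$.
\end{proof}

\subsection{The $L$-functions}

\begin{proposition}\label{trace}
Let $\V$ be a regular $B$-sheaf. Then $L(\V,u)$ is a quotient of polynomials whose denominator is a unit at $u=0$ and at $u=1$. The complex $\RG(X,\V)$ is represented by a square matrix in degrees $1,2$, and $L(\V,1)$ generates $\Fit^0(M(\V))$.
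\end{proposition}

\begin{proof}
Let $C^0\to C^1\to C^2$ be a minimal representative of $\RG(X_\kappa,\V)$, and let $F$ be a chain map representing geometric Frobenius. The trace formula \cite[Fonctions $L$ mod $\ell^n$, Th\'eor\`eme 2.2]{De} reads
$$L(\V,u)=\prod_j\det(1-uF\mid C^j)^{(-1)^{j+1}}.$$
Also, $\RG(X,\V)$ is the fibre of $1-F$. Since $\ol{C^j}=H^j(X_\kappa,\ol\V)$, regularity means that $1-F$ is invertible on $C^0$ and $C^2$. The fibre is then represented by $1-F:C^1\to C^1$.
\end{proof}

We will need a non-vanishing result modulo $\ell$ with one prescribed local condition. The independence argument in its proof is in the spirit of \cite{Si}.

\begin{proposition}\label{nonvanishing}
Let $v\neq\mf p$ be primes of $k$ and let $\beta\in\ol\F_\ell^\times$. There is a character $\eta:G_k\to\ol\F_\ell^\times$, wildly ramified at $\mf p$ and at no other prime, such that $\eta$ is unramified at $v$, $\eta(\sigma_v)=\beta$, and the primitive $L$-function satisfies $L(\eta,1)\neq0$.
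\end{proposition}

\begin{proof}
Take the Artin--Schreier character of a function whose only pole is at $\mf p$ and has order prime to $p$. A twist $\xi$ of it by a character of $G(\kappa/\F_q)$ satisfies $\xi(\sigma_v)=\beta$. Let $\mf f$ be the conductor of $\xi$. View $\xi$ as a function on divisors via geometric Frobenius, with value $0$ on divisors which meet $\mf p$. For $f\neq0$ regular at $\mf p$ we have $\xi(\operatorname{div}f)=\xi_{\mf f}(f)$, where $\xi_{\mf f}$ is a character of $(\mc O_{\mf p}/\mf f)^\times$ extended by zero.

Let $D_1=0,D_2,\dots,D_s$ be divisors prime to $\mf p$ representing the $\ell$-Sylow subgroup $\Pi$ of $\Pic(X\setminus v)$. Write $sD_j=\operatorname{div}f_j+e_jv$. Since $\Pic(X)$ embeds in $\Pic(X_\kappa)$, the $f_j$ are distinct modulo $s$-th powers in $k\kappa$. By Kummer theory, roots $\theta_j=f_j^{1/s}$ are linearly independent over $k\kappa$. Fix $e_0$ such that each $D_j+(e_0-1)v-\mf f$ has degree at least twice the genus. Write $H^0(D)$ for Riemann--Roch spaces and put $\Lambda_j=H^0(D_j+(e_0+1)v)$.

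Let $\mf q$ be a prime whose degree $d$ is a sufficiently large prime number. Every prime divisor of $(q^d-1)/(q-1)$ is at least $d$. So the ray class group modulo $\mf q$ of $X\setminus v$ decomposes as
$$C=(\F_{q^d}^\times/\F_q^\times)\times\Pic(X\setminus v).$$
Let $\gamma_j\in\F_{q^d}^\times$ represent the first component of $D_j$. At a place above $\mf q$ we have $\gamma_j=c_j\theta_j(\mf q)$ with $c_j^{s(q-1)}=1$. There are finitely many functions $\sum c_j\theta_jf^{(j)}$ with such $c_j$ and with $f^{(j)}\in\Lambda_j$ not all zero. They are nonzero, so for large $d$ none of them vanishes above $\mf q$. Thus
$$\bigoplus_j\Lambda_j\to\F_{q^d},\qquad(f^{(j)})\mapsto\sum_j\gamma_jf^{(j)}(\mf q)$$
is injective. For an $\F_q$-linear form $\lambda$ on $\F_{q^d}$, put $\lambda_j(f)=\lambda(\gamma_jf(\mf q))$. We have shown that the restrictions $\lambda_j|_{\Lambda_j}$ can be prescribed arbitrarily.

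We claim that $\eta=\xi\psi$ works for some character $\psi$ of $C$. Suppose instead that all the polynomials $L(\xi\psi,u)$ vanish at $1$. Fix a nontrivial character $\mathbf e:\F_q\to\ol\F_\ell^\times$. Define a function $\phi$ on effective divisors, supported on those with class in $\Pi$, by
$$\phi(D_j+ev+\operatorname{div}f)=\sum_{c\in\F_q^\times}\mathbf e(\lambda_j(cf)).$$
On divisors prime to $\mf q$ it factors through $C/\Pi$, whose order is prime to $\ell$, so it is a linear combination of the $\psi$. On divisors containing $\mf q$ it is a linear combination of the unramified $\psi$. Hence $\sum_D\xi(D)\phi(D)u^{\deg D}$ is a polynomial vanishing at $1$. That is, summing by degree,
\begin{equation}\label{fourier}
\sum_{j,e}\xi(D_j+ev)\sum_{f\in H^0(D_j+ev)}\xi_{\mf f}(f)\,\mathbf e(\lambda_j(f))=0\qquad\text{for every }\lambda.
\end{equation}
The inner sum is zero as soon as $\lambda_j$ is nonzero on $H^0(D_j+ev-\mf f)$.

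By Fourier inversion there is a linear form $\lambda_{\mf f}$ on $\mc O_{\mf p}/\mf f$ with $\mf g=\sum_y\xi_{\mf f}(y)\mathbf e(\lambda_{\mf f}(y))\neq0$. For $j\geq2$, fix $\lambda_j|_{\Lambda_j}$ so that it is nonzero on $H^0(D_j+(e_0+1)v-\mf f)$. For each $e\in\{e_0-1,e_0\}$ we can choose $\lambda_1$ equal to $\lambda_{\mf f}$ on $H^0(ev)$ and nonzero on $H^0((e+1)v-\mf f)$. The two resulting sums \eqref{fourier} are finite, and they differ by
$$\xi(v)^{e_0}\cdot|H^0(e_0v-\mf f)|\cdot\mf g\neq0.$$
This is a contradiction.
\end{proof}

\section{Flexible Sheaves}\label{flexible}

In this section $B$ is Gorenstein. Thus $B$ is self-injective, and a generator of $B[\m]$ identifies $\ol\V$ with $\V[\m]$. Let $N\nmid2p\ell$ be a prime modulo which $\ell$ has odd order, and assume that $B$ contains roots of unity $\zeta_p$ and $\zeta_N$ of orders $p$ and $N$. A \emph{pro-$r$ element} of $G_k$ is one which topologically generates a pro-$r$ group. We fix a generator of $\mu_{\ell^m}$ and use it to drop Tate twists at primes which split in $k(\mu_{\ell^m})$.

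\begin{definition}
A regular $B$-sheaf $\V$ is \emph{flexible} if $\ol V$ has a one-dimensional quotient representation $\epsilon$ such that the following hold.
\begin{enumerate}
\item[(F1)] The map $H^1(X,\ol\V)\to H^1(k,\ol V)$ is injective.
\item[(F2)] Some pro-$N$ element $g_0$ fixing $\mu_{\ell^m}$ acts by $\zeta_N$ on $\epsilon$ and trivially on $\ker(\ol V\to\epsilon)$.
\item[(F3)] For each irreducible subrepresentation of $\ol V$, some pro-$p$ element fixing $\mu_{\ell^m}$ acts by $\zeta_p$ both on it and on $\epsilon$.
\item[(F4)] For each nonzero $b\in\Sel^*(\V)$ there is $h\in H_V$ with $(g_0-1)b(h)\neq0$.
\end{enumerate}
\end{definition}

A \emph{shrinking} of $\V$ is a subsheaf obtained as follows: at finitely many primes $z$ near which $\V$ is locally constant, replace the stalk by its largest summand on which $\sigma_z-\zeta_p$ is invertible. The quotient has no cohomology, as $\sigma_z-1$ is invertible on it. So shrinking does not change $\RG(X,\V)$.

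Let $\V'$ be a $B[x]/(x^2)$-sheaf such that $\V'/x\V'$ is a shrinking of $\V$. Then $\V'/\m\V'$ is a self-extension of a shrinking of $\ol\V$, and we obtain a connecting map
$$\beta_{\V'}:H^1(X,\ol\V)\to H^2(X,\ol\V).$$

\begin{proposition}\label{versal}
If $\V$ is flexible, then the maps $\beta_{\V'}$, for flexible $\V'$ as above, span $\Hom_\F(H^1(X,\ol\V),H^2(X,\ol\V))$.
\end{proposition}

\begin{proof}
Put $\Sel=H^1(X,\ol\V)$. The identity of $\Sel$ defines an extension of the constant sheaf $\Sel$ by $\ol\V=\V[\m]$. Push it out to an extension
$$0\to\V\to\tilde\V\to\Sel\to0$$
and put $P=\Hom_B(\tilde V,V)$. By (F2) we have $V=V^{g_0}\oplus By_0$ with $g_0y_0=\zeta_Ny_0$. By (F4), the functionals
$$[h]:b\mapsto\langle b(h),\ol y_0\rangle,\qquad h\in H_V,$$
span $H^2(X,\ol\V)$. Fix $h\in H_V$ and a linear form $f:\Sel\to\F=B[\m]$. It suffices to construct a flexible $\V'$ with $\beta_{\V'}(a)=\pm f(a)[h]$.

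\emph{Step 1: decomposing $f$.} Let $\Omega$ be the set of pro-$p$ elements which fix $\mu_{\ell^m}$ and act by $\zeta_p$ on $\epsilon$. It is stable under conjugation, so $\bigcap_{g\in\Omega}(g-\zeta_p)\tilde V$ is a $G_k$-submodule. Suppose that it contains an irreducible submodule $Y$. Each $g-\zeta_p$ is injective on $(g-\zeta_p)\tilde V$, so (F3) gives $Y\cap V=0$. Then $Y$ is a line of invariants in $\tilde V[\m]$ lifting a nonzero $a\in\Sel$. This means that $a$ vanishes in $H^1(k,\ol V)$, contrary to (F1).

The intersection is therefore zero. By self-injectivity, the linear forms $\nu:\tilde V\to B$ with $\nu\circ g=\zeta_p\nu$ for some $g\in\Omega$ span $\tilde V^*$. Viewing $f$ as a form on $\tilde V$, write
$$f=\sum_{j=1}^r\nu_j,\qquad\nu_j\circ g_j=\zeta_p\nu_j,\qquad g_j\in\Omega.$$
The $\zeta_p$-eigenspace of $g_j$ in $V$ maps onto $\epsilon$, hence onto $V/V^{g_0}$. Choose $y_j\in y_0+V^{g_0}$ in this eigenspace. Then $\nu_j\otimes y_j\in P$ is fixed by $g_j$.

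\emph{Step 2: adjusting $h$.} As $-1$ is not a power of $\ell$ modulo $N$, the minimal polynomials of $1,\zeta_N,\zeta_N^{-1}$ over $\F_\ell$ are distinct. So there is $\Phi=\sum\Phi_tu^t\in\Z[u]$ with $\Phi(1)=\Phi(\zeta_N)=0$ and $\Phi(\zeta_N^{-1})=1$ in $B$. Put
$$h^\Phi=\prod_t(g_0^thg_0^{-t})^{\Phi_t}.$$
An equivariant homomorphism $e$, from a normal subgroup containing $h$ to a $G_k$-module, satisfies $e(h^\Phi)=\Phi(g_0)e(h)$. In particular $[h^\Phi]=[h]$.

The group $H_V$ acts on $\tilde V$ through an equivariant homomorphism to $\Hom(\Sel,V)$, and $\Phi(g_0)$ kills this module. Hence $h^\Phi\in H_{\tilde V}$. Also, $\Phi(g_0^{-1})$ kills $\Hom(\tilde V,V^{g_0})$. Replacing $h$ by $(h^\Phi)^\Phi$, we may thus assume that $h\in H_{\tilde V}$ and that
\begin{equation}\label{weight}
\langle e(h),\Hom(\tilde V,V^{g_0})\rangle=0\qquad\text{for all }e\in Z^1(G_k,P^\vee(1)).
\end{equation}

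\emph{Step 3: constructing $\V'$.} Let $Z$ be a finite nonempty set outside which $\V$ is locally constant. By Chebotarev's theorem, the elements required in (F4) can be taken to be Frobenius elements. We add the corresponding finitely many primes to $Z$.

Choose a finite Galois extension of $k$ through which $\tilde V$, $\mu_{\ell^m}$, and cocycles representing all elements of $\Sel^*(\V)$ and $H^1(X\setminus Z,P^\vee(1))$ factor. Choose a set $Q$ of distinct primes $z_j,z_j',w$ outside $Z$ whose Frobenius elements in this extension are $hg_j$, $g_j$, $h$, respectively. For each chosen cocycle $e$ with values in $P^\vee(1)$ we have
$$\sum_j\langle e(hg_j)-e(g_j),\nu_j\otimes y_j\rangle-\langle e(h),f\otimes y_0\rangle=\Big\langle e(h),\sum_j\nu_j\otimes(y_j-y_0)\Big\rangle,$$
which is zero by \eqref{weight}. By \eqref{PT}, there is a class in $H^1(X\setminus Q,j_!P)$ with residues
$$\nu_j\otimes y_j\ \text{ at }z_j,\qquad-\nu_j\otimes y_j\ \text{ at }z_j',\qquad-f\otimes y_0\ \text{ at }w.$$
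Through the map $j_!P\to\mc Hom_B(\tilde\V,\V)$, it defines an extension
$$0\to\V\to\tilde\V'\to\tilde\V\to0$$
on $X\setminus Q$, whose generic stalk splits over $D_v$ for each $v\in Z$. Let $\V'\subseteq\tilde\V'$ be the preimage of $\V\subseteq\tilde\V$. Let $x$ act on $\V'$ as the composite $\V'\to\V\to\V'$. The stalks of $\V'$ are then free over $B[x]/(x^2)$.

Since $f$ vanishes on $V$, the module $V'$ is unramified at $w$, and we extend $\V'$ across $w$ as a locally constant sheaf. Now let $z$ be $z_j$ or $z_j'$. The largest summand of $\tilde V'$ on which $\sigma_z-\zeta_p$ is invertible is killed by $\nu_j$, so it is fixed by $I_z$. We extend $\tilde\V'$ across $z$ with this summand as stalk, and do the same for $\V'$. Passage to this summand is exact. So $\V'$ is a $B[x]/(x^2)$-sheaf on $X$ which reduces to a shrinking of $\V$, and on $X\setminus w$ we have an exact sequence
\begin{equation}\label{lift}
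0\to\V'\to\tilde\V'\to\Sel\to0.
\end{equation}
Regularity and (F1)--(F3) concern only the residual sheaf and are unaffected by shrinking. The Frobenius elements chosen for (F4) act trivially on $V'$, because their primes lie in $Z$. Thus $\V'$ is flexible.

\emph{Step 4: the connecting map.} The stalks of $\V'$ are injective $B$-modules, so \eqref{lift} remains exact on $\m$-torsion. Its boundary map sends $a\in\Sel$ to a class $a'\in H^1(X\setminus w,\V'[\m])$. This class lifts the restriction of $a\in H^1(X,\ol\V)$, and its residue at $w$ is $\pm xf(a)\ol y_0$.

Using compatible injective resolutions, choose a $1$-cochain on $X$ for $\V'[\m]$ which lifts cocycles representing $a$ and $a'$. Its coboundary is supported at $w$ and takes values in the resolution of $x\V'[\m]$. It represents both $\beta_{\V'}(a)$ and the residue of $a'$. The map $H^2_w(X,x\V'[\m])\to H^2_w(X,\V'[\m])$ is injective by purity. Hence
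$$\beta_{\V'}(a)=\pm f(a)\cl_w(\ol y_0)=\pm f(a)[h].\qedhere$$
\end{proof}

Put $B_i=B[x_1,\dots,x_i]/(x_1^2,\dots,x_i^2)$.

\begin{corollary}\label{generate}
Let $\V$ be flexible. Then $\Fit_B^i(M(\V))$ lies in the ideal generated by the coefficients of the values $L(\V'',1)\in B_i$, where $\V''$ runs over the regular $B_i$-sheaves which reduce modulo $(x_1,\dots,x_i)$ to a shrinking of $\V$.
\end{corollary}

\begin{proof}
For $i=0$ this is Proposition \ref{trace}. Let $A\in M_d(B)$ be a minimal matrix for $\RG(X,\V)$. Each $\RG(X,\V')$ is represented by a matrix $A+xA_1$ with $\ol A_1=\beta_{\V'}$. For $1\leq i\leq d$, Proposition \ref{versal} and Lemma \ref{nakayama} show that $\Fit^i(M(\V))$ lies in the ideal generated by the coefficients of elements of $\Fit^{i-1}(M(\V'))$, with $\V'$ flexible. For $i>d$ the constant deformation gives the same conclusion. As $B[x]/(x^2)$ is Gorenstein, we conclude by induction on $i$.
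\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

\subsection{The inclusion $\mc L^i_{\ell^m}\subseteq\Fit^i(M)$}

\begin{proposition}\label{upper}
Let $B$ be an $R$-algebra and let $\V$ be a $B$-sheaf, not necessarily regular, which is Eisenstein modulo $J$. If $J^{i+1}=0$, then $\Fit^0_B(M(\V))\subseteq\Fit^i_R(M)B$.
\end{proposition}

\begin{proof}
The complex $\RG(X,\V/J\V)$ is an iterated extension of $\RG(X,\mc E_S)\otimes^L B/J$ and of complexes given by square matrices in degrees $1,2$. The latter come from the regular graded pieces and from $\RG(z,E\otimes B/J)[-1]$ for $z\in S'\setminus S$. So $M(\V)/JM(\V)$ has a relation matrix over $B/J$ as in Lemma \ref{block}, in which $A$ is the image of a relation matrix for $M$.

Lift this matrix to $B$, keeping its triangular shape and the block coming from $M$. Let $\tilde M$ be the module which the lift presents. Then $M(\V)$ maps onto $\tilde M/J\tilde M$. By \eqref{modJ} and Lemma \ref{block},
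$$\Fit^0_B(M(\V))\subseteq\sum_{j\leq i}J^j\Fit^j_B(\tilde M)\subseteq\Fit^i_R(M)B.\qedhere$$
\end{proof}

An $R$-linear map $B\to R$ sends $\Fit^i_R(M)B$ into $\Fit^i_R(M)$. Together with Proposition \ref{trace}, this proves the inclusion.

\subsection{Construction of an Eisenstein sheaf}
Fix a local factor $R_0$ of $R$. Let $B$ be a finite unramified local extension of $R_0$, large enough to contain the roots of unity which occur below. It is Gorenstein. We extend scalars in $E$ to $B$ and write $\rho$ for the character of $\ol E$. Characters with values in $\F^\times$ are identified with their Teichm\"uller lifts.

Let $S_0\subseteq S$ be the set of primes at which $\rho$ is unramified. We may assume that $S_0\neq\emptyset$. Indeed, otherwise $\rho\neq1$, and we add to $S$ a prime $v$ with $\rho(\sigma_v)\neq1$. This does not change $M\otimes R_0$, and a sheaf which is Eisenstein for the larger set is Eisenstein for $S$. Let $k_0$ be as in Proposition \ref{sum}.

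Choose distinct primes $\mf p_v\notin S$, indexed by $v\in S_0\cup\{0\}$. For $v\in S_0$, let $\eta_v$ be given by Proposition \ref{nonvanishing} with $\mf p=\mf p_v$ and $\beta=\rho\omega(\sigma_v)$. Let $\eta_0$ be a character of order $p$ ramified exactly at $\mf p_0$. For each index $v$, choose $s_v$ in the wild inertia group at $\mf p_v$ with $\eta_v(s_v)=\zeta_p$. Then $s_v$ acts trivially on $E$, $k_0$ and $\kappa$, and lies in the kernel of the other characters $\eta_{v'}$. Let $Z$ consist of $S$ and of the primes at which one of these characters ramifies.

\emph{The bottom layer.} Let $v\in S_0$. Let $\mc N_v$ be the rank one $B$-sheaf defined by $\eta_v$, extended by zero from its unramified locus. It is regular, and Proposition \ref{trace} gives $\RG(X,\mc N_v)=0$. Modulo $\m$, the cohomology of $E^*\otimes\mc N_v$ on $U_\kappa$ is concentrated in degree one. So
$$Y=H^1(U_\kappa,E^*\otimes\mc N_v)$$
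is free over $B$ and commutes with reduction. Let $Y_1$ be its largest summand on which $F-1$ is nilpotent. View $Y_1^*$ as a geometrically constant sheaf and put $\mc W_v=\mc N_v\otimes Y_1^*$. The sheaf $\ol{\mc W}_v$ is an iterated extension of copies of $\ol{\mc N}_v$, so $\RG(X,\mc W_v)=0$. The inclusion $Y_1\subseteq Y$ gives an element of
$$\Hom(Y_1,Y)^F=H^1(U,E^*\otimes\mc W_v)=\Ext^1_X(\mc E_S,\mc W_v).$$

The reduction of this class is nontrivial on $I_v$. To see this, note that $\rho^{-1}\eta_v\omega^{-1}$ is trivial on $D_v$. The residues at the geometric points above $v$ therefore map $\ol Y$ to the permutation module $\F^{d_v}$. This map is onto, because $H^2((U\cup v)_\kappa,\rho^{-1}\otimes\ol{\mc N}_v)=0$. Since $F$ has the eigenvalue $1$ on $\F^{d_v}$, the map is nonzero on $\ol Y_1$, as claimed.

With $\mc W=\bigoplus_{v\in S_0}\mc W_v$, these classes define an extension
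$$0\to\mc W\to\V_1\to\mc E_S\to0.$$
For every $v\in S$ the map $\ol V_1^{I_v}\to\ol E$ is zero. Consequently
\begin{equation}\label{stalks}
(\ol\V_1)_v=\ol V_1^{I_v}\qquad\text{for every prime }v.
\end{equation}

\emph{The top layer.} There are arbitrarily large primes $N$ modulo which $\ell$ has odd order, for instance the prime divisors of $(\ell^r-1)/(\ell-1)$ for large primes $r$. For such an $N$, let $\chi$ be the product of $\eta_0$ and a character of $G(\kappa/\F_q)$ of order $N$. Put $W_+=E(-1)\otimes\chi$. If $N$ is large enough, then
\begin{equation}\label{generic}
\begin{gathered}
\RG_c(X\setminus Z,W_+)=0,\qquad\RG(X\setminus Z,\Hom(W_+,V_1))=0,\\
\RG(X\setminus Z,\chi^{-1}(1))=0,\qquad\ol W_+^{D_v}=0\ \text{ for }v\in Z.
\end{gathered}
\end{equation}
Indeed, each condition holds once the primitive $N$-th roots of unity avoid a finite set of Frobenius eigenvalues which is independent of $N$. For large $N$, every pro-$N$ element also acts trivially on $k_0$, $\mu_{\ell^m}$ and $V_1$. Fix such an $N$, and a pro-$N$ element $g_0$ with $\chi(g_0)=\zeta_N$.

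Let $T$ be the set of primes $\mf t\notin Z$ such that
$$\chi(\sigma_{\mf t})=1,\qquad\eta_v(\sigma_{\mf t})\neq\rho(\sigma_{\mf t})\ \text{ for all }v\in S_0.$$
Any element of $G_k$ can be made to satisfy these conditions by multiplying it by powers of $g_0$, $s_0$ and the $s_v$. So the Frobenius classes of $T$ cover $G(k_0/k)$.

Let $\mf t\in T$. The map $V_1\to E$ has a unique $\sigma_{\mf t}$-equivariant section, which we view as an element of $\Hom(W_+,V_1)(-1)^{\sigma_{\mf t}}$. By \eqref{generic}, it is the residue of a unique class in $H^1(X\setminus(Z\cup\mf t),\Hom(W_+,V_1))$. This class defines an extension
$$0\to\V_1\to\V\to\mc W_+\to0,$$
where $\mc W_+$ is $W_+$ extended by zero from $X\setminus(Z\cup\mf t)$. The graded pieces of $\V$ are $\mc W$, $\mc E_S$ and $\mc W_+$, and the outer two are regular. Shrinking preserves their regularity and at most enlarges $S$. So every shrinking of $\V$ is Eisenstein modulo the zero ideal.

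\begin{proposition}\label{construction}
The sheaf $\V$ is flexible, and $M(\V)\simeq M_{\mf t}\otimes_{R_0}B$.
\end{proposition}

\begin{proof}
Put $\V_2=\V/\mc W$, so that $\RG(X,\V)=\RG(X,\V_2)$. The stalk of $\V_2$ at $\mf t$ is $E=V_2^{I_{\mf t}}$, and $H^1(I_{\mf t},V_2)=W_+(-1)$. Hence $\RG(X,\V_2)$ is the fibre of the composite
$$\RG(X\setminus\mf t,\V_2)\to\RG(X\setminus\mf t,\mc W_+)\to\RG(\mf t,W_+(-1))[-1].$$
The second map is an isomorphism by \eqref{generic}. Therefore $\RG(X,\V)\simeq\RG(X\setminus\mf t,\mc E_S)$. This identifies $M(\V)$. It also shows that $\V$ is regular, since $S\ne\emptyset$ and $X\setminus\mf t$ is affine. We take $\epsilon=\ol W_+$, so that (F2) holds.

The kernel in (F1) is a quotient of $\bigoplus_v(\ol V^{I_v}/\ol\V_v)^{\sigma_v}$. For $v\notin Z$, including $v=\mf t$, we have $\ol\V_v=\ol V^{I_v}$. For $v\in Z$, the module $\ol V^{I_v}/\ol\V_v$ embeds in $\ol W_+$ by \eqref{stalks}, and it has no invariants by \eqref{generic}. This proves (F1).

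The constituents of $\ol V$ are the $\eta_v$ with $v\in S_0$, and one copy each of $\rho$ and $\epsilon$. The character $\epsilon$ is not a subrepresentation, as $\ol V$ is ramified at $\mf t$. Neither is $\rho$, as $\ol V_1\to\ol E$ does not split. So each irreducible subrepresentation is some $\eta_v$, and the pro-$p$ component of $s_vs_0$ satisfies (F3).

It remains to prove (F4). Since $\mc W$ has no cohomology, a nonzero $b\in\Sel^*(\V)$ comes from a nonzero class in $H^1(k,\ol V_2^*(1))$, which we also call $b$. We first show that it is nonzero on $H_{V_2}$.

By \eqref{generic}, the extension class of $V_2$ is the unique class in $H^1(X\setminus(Z\cup\mf t),B\otimes\chi^{-1}(1))$ with residue $1$ at $\mf t$. The same existence and uniqueness hold over the subring $O=\Z[\zeta_p,\zeta_N]$ of $B$, so the class is defined over $O$. In a suitable basis of $V_2$, the group $\Sigma=H_E/H_{V_2}$ therefore consists of matrices
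$$\begin{pmatrix}1&y\\0&\alpha\end{pmatrix},\qquad y\in O,\quad\alpha^{pN}=1.$$
It contains the inertia element $\tau$ with $y=\alpha=1$, and all values of $\alpha$ occur, by the choice of $g_0$ and $s_0$. So $\Sigma$ is the group of all such matrices. It is generated by $\tau$ and $\delta=\operatorname{diag}(1,\zeta_p\zeta_N)$, and its abelianization has order $pN$.

Clearly $H^0(\Sigma,\ol V_2^*)=0$. Let $c$ be a $1$-cocycle of $\Sigma$ in $\ol V_2^*$. As $\delta$ has order prime to $\ell$, we may assume that $c(\delta)=0$. The image of $c$ in the trivial quotient $\ol E^*$ is a homomorphism, hence zero. Thus $c(\tau)$ lies in $\ol W_+^*=(\tau-1)(\ol V_2^*)^\delta$, and $c$ is a coboundary. So $H^1(\Sigma,\ol V_2^*)=0$ as well. By inflation and restriction, $H^1(G_k/H_{V_2},\ol V_2^*(1))=0$, and $b$ is nonzero on $H_{V_2}$.

The span of $b(H_{V_2})$ is stable under $\tau$, so it contains $\ol W_+^*(1)$. Hence $(g_0-1)b(h)\neq0$ for some $h\in H_{V_2}$. This remains true if we replace $h$ by $g_0hg_0^{-1}h^{-1}$. As $G_k$ acts on $W$ through an abelian quotient, $h$ now acts trivially on $W$. It therefore acts on $V$ through an element of $\bigoplus_v\Hom(V_2,W_v)$.

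For $v\in S_0$, the element $s_v$ acts by $\zeta_p$ on $W_v$, and trivially on $V_2$ and on the other $W_{v'}$. Replacing $h$ by $\prod_{t=0}^{p-1}s_v^ths_v^{-t}$ thus kills its component in $\Hom(V_2,W_v)$, and multiplies the other components and $b(h)$ by $p$. Doing this for each $v\in S_0$ gives $h\in H_V$ as in (F4).
\end{proof}

\subsection{The inclusion $\Fit^i(M)\subseteq\mc L^i_{\ell^m}$}
Let $\mf t\in T$ and apply Corollary \ref{generate} to the sheaf $\V$ just constructed. The sheaves $\V''$ which occur are regular and Eisenstein modulo $J=(x_1,\dots,x_i)$, and $J^{i+1}=0$. The ring $B_i$ is free over $R_0$, and the coordinates of $L(\V'',1)$ in any basis lie in $\mc L^i_{\ell^m}$ by Definition \ref{ideal}. By Proposition \ref{construction}, it follows that
$$\Fit^i(M_{\mf t})B\subseteq\mc L^i_{\ell^m}B.$$
Summing over $\mf t\in T$ and using Proposition \ref{sum}, we obtain $\Fit^i(M)B\subseteq\mc L^i_{\ell^m}B$. Since $B$ is faithfully flat over $R_0$, and $R_0$ was an arbitrary local factor of $R$, Theorem \ref{main} follows.\hfill$\square$

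\section{Proof of Theorem \ref{abelian}}

By Theorem \ref{DP} for $L/k$, the image of $\alpha\Theta_{L/k,S'}(q^{n-1})$ in $R[\Delta]$ lies in $\Fit^0(M(\mc E_{L,S'}))$, where $\mc E_{L,S'}$ is the analogue of $\mc E_{S'}$ for $L$. On each local factor of $R[\Delta]/I_\Delta^{i+1}$ this sheaf is Eisenstein modulo $I_\Delta$. Proposition \ref{upper} and Theorem \ref{main} now give $\mc S^i_{\ell^m}\subseteq\mc L^i_{\ell^m}$.

\subsection{Part (1)}
Put $\rho'=\rho^{-1}\omega$. By hypothesis $\rho\neq\rho'$, and neither character is $1$ or $\omega$. In particular $\mc E_S$ is regular over $B$. Let $A\in M_d(B)$ be a minimal matrix for $\RG(X,\mc E_S)$. It suffices to show that $\Min_{d-r}(A)\subseteq\mc S^r_{\ell^m}B$ for $0\leq r\leq d$.

The local hypothesis shows that $\Sel=H^1_c(U,\rho)$ embeds in $H^1(U,\rho)$, and we have $\Sel^*(\mc E_S)=H^1(U,\rho')$. Let $H$ be the subgroup of $G_{K(\mu_{\ell^m})}$ on which all classes in $H^1(U,\mu_{\ell^m})$ vanish. Restriction to $H$ is injective on both spaces. Indeed, $G(K(\mu_{\ell^m})/k)$ is abelian and $\rho,\rho'\neq1$, while $G_k$ acts on $G_{K(\mu_{\ell^m})}/H$ by $c_\ell$ and $\rho,\rho'\neq\omega$.

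We claim that the bilinear forms $(a,b)\mapsto a(h)b(h)$, $h\in H$, span the dual of $\Sel\otimes\Sel^*(\mc E_S)$. Suppose that they all kill $\sum a_s\otimes b_s$, and put $t(h,h')=\sum a_s(h)b_s(h')$. Polarization gives $t(h,h')+t(h',h)=0$. Conjugating $h$ by $g\in G_k$ gives $\rho(g)t(h,h')+\rho'(g)t(h',h)=0$. As $\rho\neq\rho'$, we get $t=0$, and so $\sum a_s\otimes b_s=0$. This proves the claim.

Let $z_1,\dots,z_r\notin S$ be distinct primes with $\sigma_{z_j}\in H$, and put $S'=S\cup\{z_1,\dots,z_r\}$. By \eqref{PT} there are homomorphisms $\psi_j:G_k\to\Z/\ell^m$, ramified only at $z_j$, with residue $1$ there. Together with $K$ they cut out a field $L$ with $\Delta=(\Z/\ell^m)^r$. Map $R[\Delta]$ to $B_r$ by sending the $j$-th generator to $1+x_j$. Since $\rho\neq\omega$, we can choose $\alpha=1-\sigma_{\mf t}^{-1}q^{nd_{\mf t}}$ with unit image. By Proposition \ref{trace}, the image of $\alpha\Theta_{L/k,S'}(q^{n-1})$ then generates $\Fit^0(M(\V))$, where $\V=\mc E_{S'}\otimes\prod_j(1+x_j\psi_j)$.

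The complex $\RG(X,\mc E_{S'})$ is the fibre of $\RG(X,\mc E_S)\to\bigoplus_j\RG(z_j,E)$. It is thus represented by a matrix
$$\begin{pmatrix}A&0\\C&0\end{pmatrix}\in M_{d+r}(B),$$
where the $j$-th row $C_j$ of $C$ lifts $a\mapsto\pm a(\sigma_{z_j})$. Lift this matrix to one for $\RG(X,\V)$. The last $r$ columns of the lift have no constant term. Let $y_{jl}\in B^d$ be the upper part of the coefficient of $x_l$ in column $d+j$.

Let $\partial_j:H^\bullet(k_{z_j},\rho)\to H_c^{\bullet+1}(X\setminus S',\rho)$ be the boundary map. Up to sign, $\ol y_{jl}$ is the image in $H^2_c(U,\rho)$ of $\psi_l\cup\partial_j(1)=\pm\partial_j(\psi_l)$. Its pairing with $b\in\Sel^*(\mc E_S)$ is the local invariant of $\pm\psi_l\cup b$ at $z_j$. This is $\pm b(\sigma_{z_j})$ if $l=j$, and $0$ otherwise.

The determinant of the lifted matrix is $x_1\cdots x_r\theta$ for some $\theta\in\mc S^r_{\ell^m}B$. The terms of $\theta$ which involve the lower right block lie in $\Min_{d-r+1}(A)\subseteq\m\Min_{d-r}(A)$. Hence
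$$\theta\equiv\det\begin{pmatrix}A&y_{11}\ \cdots\ y_{rr}\\C&0\end{pmatrix}\pmod{\m\Min_{d-r}(A)}.$$
The right side is a multilinear function of the tensors $C_j\otimes y_{jj}$, with values in $\Min_{d-r}(A)$. On tensors of standard basis vectors it gives every minor of size $d-r$, up to sign. By the claim and Chebotarev's theorem, the reductions of the $C_j\otimes y_{jj}$ range independently over a spanning set. Nakayama's lemma shows that the elements $\theta$ generate $\Min_{d-r}(A)$.\hfill$\square$

\subsection{Part (2)}
In both examples $K=k$ and $R=\F_\ell$. We will check that $\dim M=1$, so that $\mc L^1_\ell=R$ by Theorem \ref{main}.

For the first example, let $X$ be the elliptic curve $y^2+y=x^3+x+1$ over $\F_2$, and take $\ell=5$ and $n=3$. Then $\omega$ has order $4$ and $\rho=\omega^2$, so $\rho\neq\omega$ and $\rho^2\neq\omega$. The numerator $1-2u+2u^2$ of the zeta function of $X$ has a simple root at $u=4$ modulo $5$. Hence $H^1(X,\rho)$ is a line.

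By Chebotarev's theorem there is a prime $v$ with $d_v\equiv2\pmod4$ such that $H^1(X,\rho)\to H^1(v,\rho)$ is injective. Put $S=\{\infty,v\}$. Then $M^*=H^1_c(U,\rho)=H^0(v,\rho)$ is a line. Since $5\nmid2^{d_v}-1$, the prime $v$ is unramified in every abelian $5$-extension $L/k$. Therefore
$$\alpha\Theta_{L/k,S'}(4)=(1-\sigma_v^{-1}4^{d_v})\cdot\alpha\Theta_{L/k,S'\setminus v}(4).$$
In $\F_5[\Delta]$ the first factor lies in $I_\Delta$. So does the second, because for the set $\{\infty\}$ we have $\mc S^0_5\subseteq\Fit^0(H^1(X,\rho)^*)=0$. Hence $\mc S^1_5=0$ for the set $S$.

For the second example, let $X$ be the elliptic curve $y^2=x^3+1$ over $\F_7$, which has $12$ rational points. Take $\ell=3$, $S=\{\infty\}$ and any $n\geq2$. Here $\omega=1$, and $H^1(U,\F_3)=H^1(X,\F_3)$ has dimension $2$. Every nonempty affine open $U'\subseteq X$ satisfies $\dim H^2(U',\F_3)=\dim H^1(U',\F_3)-1$. In particular $\dim M=1$.

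Given $L$ and $S'$, put $U'=X\setminus S'$, $B=\F_3[\Delta]/I_\Delta^2$ and $M'=M(\mc E_{L,S'})\otimes B$. It suffices to show that $\Fit^0_B(M')=0$. We have $\ol{M'}=H^2(U',\F_3)$. If this space has dimension at least $2$, then $\Fit^0_B(M')\subseteq\m^2=0$.

Otherwise it is a line, and $H^1(U',\F_3)=H^1(X,\F_3)$. The triple cup product on $H^1(X,\F_3)$ is an alternating form on a plane, so it vanishes. By duality, the product of any two classes in $H^1(X,\F_3)$ vanishes. Now $M'$ is the $H^2$ on $U'$ of a rank one $B$-module with trivial reduction. The connecting map $H^1(U',\F_3)\to H^2(U',\F_3)\otimes\m$ of this module is a cup product, so it is zero. Thus the cyclic module $M'$ has order $|B|$. It is therefore free, and $\Fit^0_B(M')=0$. Hence $\mc S^1_3=0$.\hfill$\square$

\end{document}
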